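\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array,tabularx}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Short Proofs of the Martingale Criteria for Volterra Volatility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the martingality and strict local martingality
theorems of Guyon, Jeannin and Jourdain for Volterra volatility models.
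Both martingality criteria follow from stopping the state at one exponential
barrier, with no moment bound on the state, Gr\"onwall lemma or Volterra
chain rule. Strict local martingality follows from It\^o's formula up to one
drawdown time, with no resolvent and no iteration over levels. Neither proof
requires uniqueness in law.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} martingale property; strict local martingale;
stochastic Volterra equations; path-dependent volatility.

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A model whose discounted asset price is a strict local martingale misprices
the asset itself and violates put--call parity \cite{CH}. For diffusion
models, this defect is detected by taking the asset as num\'eraire and asking
whether the volatility explodes under the new measure \cite{Sin,Jou,LM}.
Gassiat \cite{Gas} carried this method over to models of rough Bergomi type,
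\[
\frac{dS_t}{S_t}=\sigma(t,X_t)\,dW^\rho_t,\qquad X_t=\int_0^tK(t-u)\,dW_u .
\]
Martingality was established for the Volterra Heston model in \cite{ALP},
and for the two-factor version of the path-dependent model of Guyon and
Lekeufack \cite{GL}, when its volatility is bounded below, in \cite{NR}.
Bondi and Pulido \cite{BP} obtained a Feller test for scalar equations with
nonsingular kernels.

Guyon, Jeannin and Jourdain \cite{GJJ} treat these models together, with
multiplicative noise and two coupled factors. Their Theorem~1 gives
martingality criteria that allow rough kernels, and their Theorem~2 gives
strict local martingality for smooth kernels. Later work bounds the price in
the Guyon--Lekeufack model \cite{GJJ2} and studies a quadratic drift outside
this framework \cite{SR}. We know of no other proof of the two general
theorems.

We prove both theorems in full, using no result of \cite{GJJ}. For
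martingality, we stop $|X|$ at the barrier $e^{\lambda(1+t)}$. Relative to
this barrier, convolution damps the kernel by an exponential factor, so every
term with at most linear feedback becomes negligible as $\lambda\to\infty$.
Only the Girsanov drift could carry $X$ to the barrier, and each criterion
prevents it from doing so. For strict local martingality, we compare $X$ with
a power of the stochastic integral that drives the first factor. If $S$ were
a martingale, the logarithm of this integral would blow up under an
absolutely continuous change of measure. Table~\ref{tab} compares the proofs.

\begin{table}[ht]
\caption{Ingredients of the proofs.}\label{tab}
\small
\begin{tabularx}{\linewidth}{|l|X|X|}
\hline
\textbf{Result}&\textbf{In \cite{GJJ}}&\textbf{Here}\\
\hline
Both theorems&
Auxiliary Volterra equation and its conditional uniqueness in law&
Only the given solution\\
\hline
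Theorem~\ref{th1}(B)&
Uniform moments from a fractional Sobolev inequality and a Gr\"onwall lemma;
a further Gr\"onwall argument for each criterion; a convex chain rule based
on \cite{VZ}, as in \cite{BJ}&
One barrier for both criteria; Kolmogorov's criterion for a bounded
integrand; an elementary maximum principle\\
\hline
Theorem~\ref{th2}&
Resolvent representation; tube estimate; reaching and doubling lemmas;
iteration over dyadic levels&
One pathwise comparison; It\^o's formula for a logarithm\\
\hline
\end{tabularx}
\end{table}

Several ideas are borrowed. From \cite{GJJ} we keep the splitting of the first
factor into noise and drift, the observation that the drift bound matters
only where this factor dominates, the absorption of the second factor over
short times, and the proof for $\rho=0$. Stopped changes of measure are used
without uniqueness assumptions in \cite{KL,CG}. Exponential weights go back to
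Bielecki \cite{Bie}. Lemma~\ref{noise} is a weighted variant of
\cite[Lemma~2.4]{ALP}. Lemma~\ref{max} is a deterministic form of a known
positivity property of kernels with a nonincreasing resolvent; see
\cite{CN}, \cite[Theorem~3.6]{ALP} and \cite{Alf}. A feedback drift
proportional to the volatility appears in the proof of moment explosion
in \cite{Gas}.

\section{Framework and main results}

\subsection{The Volterra framework}

Let $(\Omega,\F,(\F_t),\PP)$ satisfy the usual conditions and carry independent
$(\F_t)$-Brownian motions $W,W^\perp$. Fix $\rho\in[-1,1]$ and put
$W^\rho=\rho W+\sqrt{1-\rho^2}\,W^\perp$. Let $(X,Y_1,Y_2)$ be a continuous
adapted solution on $\R_+$ of
\begin{equation}\label{model}
\begin{aligned}
X_t&=\beta(t)+F_1(Y_{1,t})+F_2(Y_{2,t}),\\
Y_{1,t}&=G_1(t)+\int_0^tK_1(t-u)\Gamma_1(u,X_u)\,dW_u,\\
Y_{2,t}&=G_2(t)+\int_0^tK_2(t-u)\Gamma_2(u,X_u)\,du,
\end{aligned}
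\end{equation}
with $W^\perp$ independent of $(W,Y_1,Y_2)$. The price solves
\[
dS_t=S_t\sigma_t\,dW^\rho_t,\qquad \sigma_t:=\sigma(t,X_t),
\]
where $\int_0^t\sigma_u^2\,du<\infty$ a.s. The coefficients, the curves $G_i$
and $S_0>0$ are deterministic. Thus $\PP$ is the law $\PP_0$ of \cite{GJJ},
conditional on a fixed initial history. Being a positive local martingale,
$S$ is a supermartingale, and it is a martingale on $[0,T]$ exactly when
$\E[S_T]=S_0$.

Kernels are extended by zero to $(-\infty,0)$, and
$(k*\varphi)_t:=\int_0^tk(t-u)\varphi_u\,du$.

\begin{assumption}\label{growth}\leavevmode
\begin{enumerate}
\item[1.1] \textbf{Kernels.} $K_1\ge0$, $K_2$ is locally integrable, and there
is $\delta\in(0,1]$ such that, for every $T>0$,
\[
\forall h\in[0,T],\qquad \|K_1-K_1(\cdot-h)\|_{L^2(0,T)}\le C_Th^\delta .
\]
\item[1.2] \textbf{Growth.} The functions $G_i,F_i,\Gamma_i,\sigma,\beta$ are
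continuous. There are exponents $f_{1,+},f_{1,-},f_2>0$, signs
$\varepsilon_+,\varepsilon_-\in\{-1,1\}$ and constants $y_*,c_F,C_F>0$ such
that
\begin{gather*}
\forall s\in\{-1,1\},\ \forall y\ge y_*,\qquad
c_Fy^{f_{1,s}}\le\varepsilon_sF_1(sy)\le C_Fy^{f_{1,s}},\\
\forall y\in\R,\qquad |F_2(y)|\le C_F(1+|y|^{f_2}).
\end{gather*}
With $f_1:=f_{1,+}\vee f_{1,-}$, for every $T>0$ and $i\in\{1,2\}$,
\[
\forall(t,x)\in[0,T]\times\R,\qquad |\Gamma_i(t,x)|\le C_T(1+|x|^{1/f_i}).
\]
\end{enumerate}
\end{assumption}

\subsection{Martingality}

\begin{assumption}\label{drift}
The following conditions are alternatives.
\begin{enumerate}
\item[2.1] \textbf{One direction is inaccessible.} There is $s_0\in\{-1,1\}$
such that, for every $T>0$ and some constants $L_T,C_T$, we have
$\sup_{t\le T}\varepsilon_{s_0}X_t\le L_T$ a.s.\ and, on $[0,T]\times\R$,
\[
\varepsilon_{s_0}x\le L_T\ \Longrightarrow\
-s_0\rho\Gamma_1(t,x)\sigma(t,x)\le C_T(1+|x|^{1/f_{1,-s_0}}).
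\]
\item[2.2] \textbf{One-sided drift bound.} For every $T>0$ there are constants
$R_T,C_T$ such that, for both signs $s$ and on $[0,T]\times\R$,
\[
\varepsilon_sx\ge R_T\ \Longrightarrow\
s\rho\Gamma_1(t,x)\sigma(t,x)\le C_T(1+|x|^{1/f_{1,s}}).
\]
\end{enumerate}
\end{assumption}

\begin{assumption}\label{kernel}
Each of these conditions is imposed only where it is named.
\begin{enumerate}
\item[3.1] \textbf{Resolvent.} $K_1\ge0$ is locally integrable, and
$\mathcal R*K_1=1$ a.e.\ for a measure $\mathcal R=a\delta_0+\ell(t)\,dt$,
where $a\ge0$ and $\ell$ is nonnegative, nonincreasing and locally integrable.
\item[3.2] \textbf{Smoothness.} $K_1\in C^1([0,\infty))$ and $K_1(0)>0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th1}
The price $(S_t)_{t\ge0}$ is a martingale in each of the following cases:
\begin{itemize}
\item[(A)] $\rho=0$;
\item[(B.i)] Assumptions~1 and~2.1 hold;
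\item[(B.ii)] Assumptions~1, 2.2 and~3.1 hold.
\end{itemize}
\end{theorem}

\subsection{Strict local martingality}

\begin{assumption}\label{explosive}
\textbf{Explosive branch.} There are $s\in\{-1,1\}$, $z_0\in\R$, $x^*\ge0$ and
$\chi>1/f_{1,s}$ such that $z\mapsto\varepsilon_sF_1(sz)$ is nondecreasing on
$[z_0,\infty)$ and, for every $T>0$ and some $c_T>0$, on $[0,T]\times\R$,
\[
\varepsilon_sx\ge x^*\ \Longrightarrow\
s\rho\Gamma_1(t,x)\sigma(t,x)\ge c_T(\varepsilon_sx)^\chi .
\]
\end{assumption}

We put
\[
O_t:=\{\varepsilon_sX_t>x^*,\ sY_{1,t}>z_0\},\qquad
\tau_*:=\inf\{t\ge0:\ O_t\text{ occurs}\}.
\]

\begin{theorem}\label{th2}
Let Assumptions~1, 3.2 and~4 hold.
\begin{itemize}
\item[(i)] If $\PP(O_{t_0})>0$ and $t>t_0$, then $\E[S_t]<\E[S_{t_0}]$, so $S$
is a strict local martingale on $[t_0,t]$.
\item[(ii)] For every $h>0$,
$\E[\one_{\{\tau_*<\infty\}}S_{\tau_*+h}\mid\F_{\tau_*}]<S_{\tau_*}$ a.s.\ on
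$\{\tau_*<\infty\}$.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of \cite{GJJ}. Our Assumptions~1, 2,
3 and~4 follow from Assumptions~1, 3, 4 and~5.1 there, item by item. (The
exponents $\gamma_i\le1/f_i$ of \cite{GJJ} may be raised to $1/f_i$, and
$\delta$ may be lowered to be at most $1$.) From the well-posedness
Assumption~2 of \cite{GJJ} we retain only the existence of the solution.
We also dispense with the sign and increment conditions on $K_2$ and with the
bounded variation of $K_1'$.
\end{remark}

\begin{example}
The Guyon--Lekeufack model has $\rho=1$, $\sigma=\Gamma_1=x$, $\Gamma_2=x^2$,
$F_1(y)=\beta_1y$ with $\beta_1<0$, and $F_2(y)=\beta_2\sqrt{y^+}$. Here
$f_1=1$, $f_2=\frac12$ and $\varepsilon_+=-1$. If $X\ge0$, Assumption~2.1 holds
with $s_0=1$ and $L_T=0$. Assumption~4 holds with $s=1$, $x^*=0$, $\chi=2$ and
any $z_0$. For the verification of the hypotheses in other models, we refer
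to \cite{GJJ}.
\end{example}

\section{Preliminary results}

Besides It\^o calculus, Girsanov's theorem, optional sampling and the Doob and
Burkholder--Davis--Gundy (BDG) inequalities, we use Kolmogorov's criterion in
the following form \cite[Chapter~I, Theorem~2.1 and its proof]{RY}. If $N_0=0$
and $\|N_t-N_u\|_{L^r}\le A|t-u|^\alpha$ on $[0,T]$, with $r\ge1$ and
$\alpha r>1$, then $N$ has a continuous modification and
$\E[\sup_{[0,T]}|N|]\le C_{\alpha,r,T}A$.

For $k\in L^1(0,T)$, $\varphi$ bounded and $0\le u\le t\le T$, we have
\begin{equation}\label{translation}
|(k*\varphi)_t-(k*\varphi)_u|
\le\|k-k(\cdot-(t-u))\|_{L^1(0,T)}\sup_{[0,t]}|\varphi|.
\end{equation}
The $L^1$ norm tends to zero with $t-u$. In particular, $k*\varphi$ is
continuous.

\begin{lemma}[Damped noise]\label{noise}
Let Assumption~1.1 hold and let $\mu>0$. On any filtered probability space with
a Brownian motion $W$, let $H$ be predictable with $|H_u|\le e^{\mu u}$. Then
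$U_t=\int_0^tK_1(t-u)H_u\,dW_u$ has a continuous modification, and
\[
\E\Big[\sup_{t\le T}e^{-\mu t}|U_t|\Big]\le C\mu^{-\delta/2},
\]
where $C$ depends only on $K_1$, $\delta$ and $T$.
\end{lemma}

\begin{proof}
Put $k(u)=e^{-\mu u}K_1(u)$ and $d(h)=\|k-k(\cdot-h)\|$, with norms in
$L^2(0,T)$. Assumption~1.1 gives $\int_0^vK_1^2\le Cv^{2\delta}$ for $v\le T$,
so
\[
\|k\|^2=\int_0^\infty2\mu e^{-2\mu v}\int_0^{v\wedge T}K_1(u)^2\,du\,dv
\le C\mu^{-2\delta}.
\]
Hence $d(h)\le C\mu^{-\delta}$. We also have
\[
k(u)-k(u-h)=e^{-\mu u}\big(K_1(u)-K_1(u-h)\big)-(1-e^{-\mu h})k(u-h),
\]
and $1-e^{-\mu h}\le(\mu h)^\delta$, so $d(h)\le Ch^\delta$. The geometric mean
of these bounds is $d(h)\le C\mu^{-\delta/2}h^{\delta/2}$. The process
$N_t=e^{-\mu t}U_t=\int_0^tk(t-u)e^{-\mu u}H_u\,dW_u$ satisfies
$\|N_{t+h}-N_t\|_{L^r}\le C_rd(h)$ by BDG. Apply Kolmogorov's criterion with
$r>2/\delta$.
\end{proof}

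\begin{lemma}[Maximum principle]\label{max}
Let Assumption~3.1 hold. Let $\varphi$ be bounded and measurable on $[0,T]$,
let $B=K_1*\varphi$, and let $\Lambda>0$. If $\varphi_t\le0$ whenever
$B_t>\Lambda$, then $B\le2\Lambda$ on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose not, and let $t_0=\inf\{t:B_t>2\Lambda\}$. Since $B$ is continuous and
$B_0=0$, we have $B_{t_0}=2\Lambda$, and $B>\Lambda$ on some interval
$[t_0,t_1]$ with $t_1>t_0$. Put $w=(B-2\Lambda)\one_{(t_0,t_1]}$. Fubini's
theorem gives $\mathcal R*B=1*\varphi$. Therefore, for $t\in[t_0,t_1]$,
\[
(\mathcal R*w)_t=\int_0^t\varphi_u\,du-2\Lambda\mathcal R([0,t])
+\int_0^{t_0}\ell(t-u)(2\Lambda-B_u)\,du.
\]
Each of the three terms is nonincreasing on $[t_0,t_1]$, and $\mathcal R*w=0$ on
$[0,t_0]$. Thus $\mathcal R*w$ is nonpositive and nonincreasing on $[0,t_1]$. As
$K_1\ge0$, the function
\[
t\longmapsto\int_0^tw_u\,du=\int_0^tK_1(u)(\mathcal R*w)_{t-u}\,du
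\]
is nonincreasing as well. By continuity, $w\le0$ on $[0,t_1]$. This contradicts
the definition of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(A)]
Given $X$, the integral $\int_0^T\sigma_u\,dW_u^\perp$ is centered Gaussian with
variance $\int_0^T\sigma_u^2\,du$. Hence $\E[S_T\mid X]=S_0$.
\end{proof}

\section{Martingality: Proof of Theorem~\ref{th1}}

It remains to prove (B.i) and (B.ii). Fix $T>0$. For large $\lambda$, define
\[
b_t:=e^{\lambda(1+t)},\qquad \tau:=T\wedge\inf\{t\ge0:|X_t|\ge b_t\}.
\]
Since $X_0$ is deterministic, we may assume $|X_0|<b_0$, so that $|X|\le b$ on
$[0,\tau]$. In this section, constants do not depend on $\lambda$, and $o(1)$
denotes a deterministic quantity, independent of $t$, that tends to zero as
$\lambda\to\infty$. For $p>0$ and $k\in L^1(0,T)$, dominated convergence gives
\begin{equation}\label{damp}
\forall t\in[0,T],\qquad
1+(|k|*b^p)_t\le\Big(e^{-\lambda p}+\int_0^T|k(u)|e^{-\lambda pu}\,du\Big)b_t^p
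=o(1)\,b_t^p .
\end{equation}

\medskip
\noindent\textbf{Step 1: Change of measure.}
The volatility is bounded on $[0,\tau]$, so $d\Q=(S_\tau/S_0)\,d\PP$ defines a
probability equivalent to $\PP$. Under $\Q$, the process
$W^\Q_t=W_t-\rho\int_0^{t\wedge\tau}\sigma_u\,du$ is a Brownian motion. Moreover,
\begin{equation}\label{mass}
\E[S_T]\ge\E[S_\tau\one_{\{\tau=T\}}]=S_0\,\Q(\tau=T).
\end{equation}
Put $g_t=\rho\Gamma_1(t,X_t)\sigma_t$, $D=K_1*g$ and
\[
U_t=\int_0^tK_1(t-u)\Gamma_1(u,X_u)\one_{\{u\le\tau\}}\,dW_u^\Q,
\]
taking the continuous modification given by Lemma~\ref{noise}. For each $t$,
we have $Y_{1,t}=G_1(t)+U_t+D_t$ a.s.\ on $\{t\le\tau\}$. By continuity, this
holds a.s.\ on all of $[0,\tau]$.

\medskip
\noindent\textbf{Step 2: Everything but the drift is negligible.}
For $t\le\tau$, we have $|\Gamma_i(t,X_t)|\le Cb_t^{1/f_i}$. By \eqref{damp},
$|Y_{2,t}|\le o(1)b_t^{1/f_2}$, and therefore
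\begin{equation}\label{small2}
\forall t\le\tau,\qquad
|X_t-F_1(Y_{1,t})|=|\beta(t)+F_2(Y_{2,t})|\le o(1)\,b_t .
\end{equation}
Lemma~\ref{noise}, applied under $\Q$ with $\mu=\lambda/f_1$, gives
$\E^\Q[\sup_{t\le T}|U_t|/b_t^{1/f_1}]\le C\lambda^{-\delta/2}$. By Markov's
inequality, the event
\[
\mathcal E:=\{\forall t\le T,\ |U_t|\le\lambda^{-\delta/4}b_t^{1/f_1}\}
\]
satisfies $\Q(\mathcal E)\ge1-C\lambda^{-\delta/4}$. Since $f_{1,s}\le f_1$, on
$\mathcal E$ we have, for both signs $s$,
\begin{equation}\label{small1}
\forall t\le\tau,\qquad |Y_{1,t}-D_t|\le o(1)\,b_t^{1/f_{1,s}} .
\end{equation}
We now show that $\tau=T$ a.s.\ on $\mathcal E$ for all $\lambda$ above a
deterministic threshold. Letting $\lambda\to\infty$ in \eqref{mass} then gives
$\E[S_T]=S_0$, which is the theorem.

\medskip
\noindent\textbf{Step 3: Reaching the barrier requires a large drift.}
Consider a path in $\mathcal E$ with $\tau<T$, so that $|X_\tau|=b_\tau$. By
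\eqref{small2}, $F_1(Y_{1,\tau})$ has the sign of $X_\tau$ and modulus at least
$b_\tau/2$. As $F_1$ is bounded on $[-y_*,y_*]$, we have $|Y_{1,\tau}|>y_*$. Let
$s$ be the sign of $Y_{1,\tau}$ and let $f=f_{1,s}$. Assumption~1.2 gives
\[
\varepsilon_sX_\tau=b_\tau,\qquad sY_{1,\tau}\ge4\Lambda,\qquad\text{where }
\Lambda:=\tfrac14\big(b_\tau/(2C_F)\big)^{1/f}.
\]
Define
\[
\varphi_t:=sg_t-2C_Tb_t^{1/f},\qquad B:=K_1*\varphi,
\]
where $C_T>0$ is the constant in Assumption~2.1 or~2.2. Then $B\le sD$. By
\eqref{damp} and \eqref{small1},
\begin{equation}\label{large}
B_\tau\ge sY_{1,\tau}-o(1)\,b_\tau^{1/f}\ge3\Lambda .
\end{equation}

\medskip
\noindent\textbf{Step 4: Each criterion excludes this.}
In case (B.i), we have $\varepsilon_sX_\tau=b_\tau>L_T$, which forces $s=-s_0$.
Assumption~2.1 then gives $\varphi\le0$ on $[0,\tau]$. Thus $B_\tau\le0$,
contradicting \eqref{large}.

In case (B.ii), let $t\le\tau$ satisfy $B_t>\Lambda$. Then $sD_t>\Lambda$. Since
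$b_t\le b_\tau$, \eqref{small1} gives $sY_{1,t}\ge\Lambda/2\ge y_*$, and
\eqref{small2} gives
\[
\varepsilon_sX_t\ge c_F(\Lambda/2)^f-o(1)\,b_\tau\ge R_T .
\]
Assumption~2.2 now shows that $\varphi_t\le0$. Lemma~\ref{max} on $[0,\tau]$
yields $B_\tau\le2\Lambda$, again contradicting \eqref{large}.\qed

\section{Strict local martingality: Proof of Theorem~\ref{th2}}

Let Assumptions~1, 3.2 and~4 hold. We replace $X$ by $\varepsilon_sX$ and $Y_1$ by
$sY_1$, and change the coefficients accordingly: $F_1(y)$ becomes
$\varepsilon_sF_1(sy)$, $\Gamma_1(t,x)$ becomes $s\Gamma_1(t,\varepsilon_sx)$,
$\sigma(t,x)$ becomes $\sigma(t,\varepsilon_sx)$, and so on. This leaves $S$
unchanged, so we may assume $s=\varepsilon_s=1$. We write $f=f_{1,+}$ and
$f\chi=1+2q$, with $q>0$.

\subsection{Reduction and a pathwise comparison}

Both parts of the theorem follow from one statement at deterministic times.

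\begin{proposition}\label{loss}
Let $0\le t_0<t_1$, and let $A\in\F_{t_0}$ satisfy $A\subset O_{t_0}$ and
$\PP(A)>0$. Then $\E[\one_AS_{t_1}]<\E[\one_AS_{t_0}]$.
\end{proposition}

Fix $T\ge t_1$. Since $S$ is a supermartingale, it suffices to prove the
proposition after shrinking $A$ and $h:=t_1-t_0$. Integration by parts gives
\begin{equation}\label{ibp}
Y_1=G_1+Z+k*Z,\qquad Z_t:=K_1(0)\int_0^t\Gamma_1(u,X_u)\,dW_u,\qquad
k:=\frac{K_1'}{K_1(0)} .
\end{equation}
We shrink $A$, keeping $\PP(A)>0$, so that for some constant $\kappa>0$, on $A$,
\[
X_{t_0}\ge x^*+2\kappa,\qquad Y_{1,t_0}\ge z_0+\kappa,\qquad
\max_{[0,t_0]}\big(|X|+|Y_1|+|Y_2|+|Z|\big)\le\frac1\kappa .
\]
Choose $v_0\in(0,\kappa)$ such that $|F_1(y)-F_1(y-v_0)|\le\kappa$ whenever
$|y|\le1/\kappa$. Define
\[
V_t:=v_0+Z_t-Z_{t_0},\qquad
\tau:=t_1\wedge\inf\Big\{t\ge t_0:\ V_t\le\tfrac12\max_{[t_0,t]}V\Big\}.
\]
By continuity,
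\begin{equation}\label{drawdown}
t_0\le u\le t\le\tau\quad\Longrightarrow\quad v_0/2\le V_u\le2V_t .
\end{equation}
In this section, $c,C>0$ are deterministic and do not depend on $h$. The symbol
$o(1)$ denotes a deterministic quantity that tends to zero as $h\to0$.

\begin{lemma}\label{comparison}
For $h$ small enough, a.s.\ on $A$ and for all $t\in[t_0,\tau]$,
\[
x^*+cV_t^f\le X_t\le CV_t^f .
\]
Consequently, $|\Gamma_1(t,X_t)|\le CV_t$ and
$\rho\Gamma_1(t,X_t)\sigma_t\ge cV_t^{1+2q}$.
\end{lemma}

\begin{proof}
By \eqref{drawdown}, $1+\max_{[0,t]}|Z|\le CV_t$. Put $y=Y_{1,t_0}-v_0>z_0$. Then
\eqref{ibp} and \eqref{translation} give $|Y_{1,t}-y-V_t|\le o(1)V_t$. For small
$h$, it follows that $y+V_t/2\le Y_{1,t}\le CV_t$. The growth and monotonicity of
$F_1$ on $[z_0,\infty)$, together with the choice of $v_0$, yield
\begin{equation}\label{F1}
|F_1(Y_{1,t})|\le CV_t^f,\qquad
F_1(Y_{1,t})-F_1(Y_{1,t_0})\ge F_1(y+V_t/2)-F_1(y)-\kappa .
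\end{equation}

Let $m_t=1+\max_{[0,t]}|X|$. By \eqref{translation},
$|Y_{2,t}-Y_{2,t_0}|\le o(1)m_t^{1/f_2}$. For every $\eta>0$, the continuity and
growth of $F_2$ give a constant $C_\eta$ such that
\[
|F_2(w')-F_2(w)|\le\eta+C_\eta|w'-w|^{f_2}\qquad(|w|\le1/\kappa,\ w'\in\R).
\]
Hence $|F_2(Y_{2,t})-F_2(Y_{2,t_0})|\le(\eta+C_\eta\,o(1))m_t$. Since $\eta$ is
arbitrary and $\beta$ is continuous,
\begin{equation}\label{increment}
\big|X_t-X_{t_0}-F_1(Y_{1,t})+F_1(Y_{1,t_0})\big|\le o(1)\,m_t .
\end{equation}
Taking maxima over $[t_0,t]$ and using \eqref{drawdown} and \eqref{F1}, we get
$m_t\le CV_t^f+o(1)m_t$. Thus $m_t\le CV_t^f$ for small $h$, which is the upper
bound. Now \eqref{F1} and \eqref{increment} give
\[
X_t-x^*\ge\psi(V_t)-o(1)V_t^f,\qquad \psi(v):=\kappa+F_1(y+v/2)-F_1(y).
\]
We have $\psi\ge\kappa$ on $\R_+$ by monotonicity. We also have $\psi(v)\ge cv^f$
for large $v$, uniformly in the bounded variable $y$. After decreasing $c$, this
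inequality holds for all $v\ge0$, and the lower bound follows for small $h$.
The last assertions follow from Assumptions~1.2 and~4, since $f\le f_1$,
$x^*\ge0$ and $V_t\ge v_0/2$.
\end{proof}

\subsection{Proof of explosion}

\begin{proof}[Proof of Proposition~\ref{loss}]
Take $h$ as in Lemma~\ref{comparison}; it will be decreased once more below.
Suppose that $\E[\one_AS_{t_1}]=\E[\one_AS_{t_0}]$. Then
$\E[S_{t_1}\mid\F_{t_0}]=S_{t_0}$ on $A$, so
$d\Q=(S_{t_1}/S_{t_0})\,d\PP(\cdot\mid A)$ defines a probability. Under $\Q$,
the process $W$ has drift $\rho\sigma_t$ on $[t_0,t_1]$.

For $n\ge1$, put $\theta_t=1\vee(n/V_t)^q$ on $[t_0,\tau]$ and $\theta_t=1$
afterwards. The process $(\theta_t-1)\sigma_t$ is bounded on $A$. Indeed, it
vanishes unless $t\le\tau$ and $v_0/2\le V_t<n$, and then $X_t$ is bounded by
Lemma~\ref{comparison}. Girsanov's theorem gives a probability $\Q_n$,
equivalent to $\Q$, under which
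$W^n_t=W_t-W_{t_0}-\rho\int_{t_0}^t\theta_u\sigma_u\,du$ is a Brownian motion on
$[t_0,t_1]$. By It\^o's formula,
\begin{equation}\label{log}
\forall t\in[t_0,\tau],\qquad V_t=v_0\exp(I_t+N_t),
\end{equation}
where $N=M-\frac12\langle M\rangle$ and
\[
I_t=K_1(0)\int_{t_0}^t\theta_u\frac{\rho\Gamma_1(u,X_u)\sigma_u}{V_u}\,du,
\qquad
M_t=K_1(0)\int_{t_0}^{t\wedge\tau}\frac{\Gamma_1(u,X_u)}{V_u}\,dW^n_u .
\]
Lemma~\ref{comparison} gives, with constants independent of $n$,
\begin{equation}\label{rates}
I_t'\ge c\,\theta_tV_t^{2q}\ge c\,n^qV_t^q\quad\text{on }[t_0,\tau],
\qquad \langle M\rangle_{t_1}\le Ch .
\end{equation}
By Doob's inequality, $\E^{\Q_n}[\sup_{[t_0,t_1]}|N|]\le C(\sqrt h+h)$. We fix
$h$ so small that this bound is at most $1/6$. For every $n$, the event
$\{\sup_{[t_0,t_1]}|N|<1/3\}$ then has $\Q_n$-probability at least $1/2$.

On this event, \eqref{log} and the monotonicity of $I$ give
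$V_t/V_u\ge e^{-2/3}>1/2$ for $t_0\le u\le t\le\tau$. Hence $\tau=t_1$.
Moreover, \eqref{log} and \eqref{rates} give $I_t'\ge c\,n^qe^{qI_t}$ on
$[t_0,t_1]$. Therefore
\[
1\ge1-e^{-qI_{t_1}}=q\int_{t_0}^{t_1}I_t'e^{-qI_t}\,dt\ge c\,q\,h\,n^q .
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(i)]
Apply Proposition~\ref{loss} with $A=O_{t_0}$ and $t_1=t$, and use the
supermartingale inequality on the complement of $A$.
\end{proof}

\subsection{The first entrance time}

\begin{proof}[Proof of Theorem~\ref{th2}(ii)]
Put $S_\infty=0$. Optional sampling gives
$\E[S_{\tau_*+h}\mid\F_{\tau_*}]\le S_{\tau_*}$. Suppose that equality holds on
an event $A'\in\F_{\tau_*}$ with $A'\subset\{\tau_*<\infty\}$ and $\PP(A')>0$.
Along each path, the set of times $t$ at which $O_t$ occurs is open in $\R_+$
and has infimum $\tau_*$. Hence there are rationals $t_0<t_1$ such that
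\[
A:=A'\cap O_{t_0}\cap\{\tau_*<t_0,\ t_1<\tau_*+h\}\in\F_{t_0}
\]
has positive probability. Let $\alpha_i=(t_i\vee\tau_*)\wedge(\tau_*+h)$ for
$i=0,1$. Optional sampling gives
\[
\E[\one_{A'}S_{\tau_*}]\ge\E[\one_{A'}S_{\alpha_0}]\ge\E[\one_{A'}S_{\alpha_1}]
\ge\E[\one_{A'}S_{\tau_*+h}].
\]
The two ends are equal, so $\E[S_{\alpha_1}\mid\F_{\alpha_0}]=S_{\alpha_0}$ on
$A'$. On $A$ we have $\alpha_i=t_i$; in particular, $A\in\F_{\alpha_0}$. It
follows that $\E[\one_AS_{t_1}]=\E[\one_AS_{t_0}]$, which contradicts
Proposition~\ref{loss}.
\end{proof}

\section{Conclusion}

Each of the two theorems of \cite{GJJ} reduces to a pathwise argument up to a
suitable stopping time, together with one estimate for a stochastic integral
with bounded integrand. An exponential barrier gives martingality, and a
drawdown time gives strict local martingality. The second argument relies on
\eqref{ibp}, so it does not settle the extension of Theorem~\ref{th2} to rough
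kernels raised in \cite{GJJ}.

\end{document}
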